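# Frobenius manifolds and duality of periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Barannikov and Kontsevich that the extended moduli space of a Calabi–Yau manifold is a formal Frobenius manifold. Associativity, potentiality and the differential equation for the periods all follow from one application of Poincaré duality.

## Introduction

Barannikov and Kontsevich [BK] put a Frobenius structure on the cohomology of polyvector fields of a Calabi–Yau manifold. It is the B-model counterpart of quantum cohomology. The metric and the Yukawa coupling are given by simple integrals, and the work lies in showing that the resulting product is associative and has a potential. In this note both facts are reduced to linear algebra in de Rham cohomology.

### 0.1 The idea

Let $\gamma(t)$ be a suitably normalized solution of the Maurer–Cartan equation. The exponentials $e^{\gamma}$ and $e^{-\gamma}$ define classes in two finite-dimensional cohomology spaces. These spaces are dual to each other and do not depend on $t$.

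When derivatives of the two classes are paired, the exponentials cancel. First derivatives against first derivatives give the metric. Second derivatives against first derivatives give the Yukawa coupling. So the second derivatives of each class are explicit combinations of its first derivatives. The compatibility conditions of these two linear systems are associativity and potentiality.

### 0.2 Statement of the result

Let $M$ be a compact connected Kähler manifold of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$. Put
$$B=\bigoplus_{p,q}\Gamma(M,\Lambda^q\overline T^*_M\otimes\Lambda^pT_M),\qquad \int u=\int_M(u\vdash\Omega)\wedge\Omega .$$
We grade $B$ by $p+q$ and write its wedge product as juxtaposition. With $\bar\partial$ and the Schouten–Nijenhuis bracket, $\mathbf t=B[1]$ is a differential graded Lie algebra. Its formal graded moduli space is denoted by $\mathcal M_{\mathbf t}$.

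Let $\mathbf H=H^*(M,\Lambda^*T_M)[2]$. Let $\mathcal O$ be the algebra of formal power series on $\mathbf H$, and $\mathfrak m$ its maximal ideal.

**Theorem** ([BK]). *The equation $\bar\partial\gamma+\frac12[\gamma,\gamma]=0$ has a solution $\gamma\in(\mathbf t\,\widehat\otimes\,\mathfrak m)^1$ with the following properties.*

*(a) The formulas*
$$g(X,Y)=\int X\gamma\;Y\gamma,\qquad g(X\circ Y,Z)=\int X\gamma\;Y\gamma\;Z\gamma, \tag{0.1}$$
*for vector fields $X,Y,Z$, make $\mathbf H$ a formal Frobenius manifold. The linear coordinates are flat, and the class of $1$ is the identity.*

*(b) The form $\Omega(t)=e^{\gamma}\vdash\Omega$ is closed. Its periods $\Pi$ over a basis of $H_*(M,\mathbb C)$ are formal coordinates on $\mathbf H$. They satisfy $XY\,\Pi=(X\circ Y)\,\Pi$ for constant $X,Y$.*

*(c) The solution $\gamma$ identifies the formal neighborhood of zero in $\mathbf H$ with $\mathcal M_{\mathbf t}$. It identifies $\circ$ with the multiplication induced on the tangent sheaf by the wedge product. The identification, the tensors (0.1) and the class of $\Omega(t)$ do not depend on the choices made in constructing $\gamma$.*

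*(d) The grading of $\mathbf H$ gives an Euler field $E$, with $\operatorname{Lie}_E(\circ)=\circ$ and $\operatorname{Lie}_E\,g=(2-n)g$.*

Parts (a) and (b) are proved in §§3–6, part (c) in §7 and part (d) in §8. The explicit potential of [BK] is recovered in the Appendix. The only analytic inputs are the classical $\partial\bar\partial$-lemma and Serre duality. The proof also covers the version of the theorem for abstract Batalin–Vilkovisky algebras ([BK, §7], [M]).

### 0.3 Connection with earlier proofs

In [BK] the solution $\gamma$ is obtained by inverting an $L_\infty$-quasi-isomorphism. Associativity comes from the cohomology of the deformed differential $\bar\partial+[\gamma,\cdot\,]$. Potentiality needs a separate argument: either a $\partial\bar\partial$-lemma for the deformed differential, or a term-by-term computation of the third derivative of an action functional. Manin [M] gave a self-contained elementary account of the construction. Losev and Shadrin [LS] found a proof by sums over trivalent trees, and Drummond-Cole and Vallette [DV] one by homotopy transfer.

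The closest work is Barannikov's [B1], [B2], whose method underlies recent treatments such as [W]. It derives the equation for the periods from a varying semi-infinite subspace, its Griffiths transversality, and an opposite subspace. The pairing between opposite values of the parameter goes back to K. Saito [S]. Barannikov uses it to construct the metric, and our formula (6.2) is a case of [B1, §5.9].

The contribution of this note is to derive the equation for the periods *from* the pairing (Proposition 6.1). We have not found this argument in the literature. With it, (a) and (b) need no deformed differential, filtration, propagator or action functional.

The other steps are known. The induction in §4 is that of Tian and Todorov [Ti], [To], as extended in [M]. For its exponential form compare [Te]. The passage from flat connections to the Frobenius axioms is Dubrovin's [D]. A pair of dual affine coordinate systems is a dually flat structure in the sense of [AN], and the link with Frobenius manifolds is discussed in [LXZ]. The order-by-order arguments of §7 are standard in deformation theory [GM], [M].

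## 1. Frobenius manifolds

Let $t^a$ be homogeneous linear coordinates on a finite-dimensional graded vector space $\mathbf H$, and put $\partial_a=\partial/\partial t^a$. Denote by $\nabla$ the connection for which the $\partial_a$ are parallel.

All operations extend to tensor products by the Koszul sign rule. To keep signs out of the formulas, we adjoin auxiliary odd constants and test multilinear identities on *even constant* vector fields. The letters $W,X,Y,Z$ denote such fields from now on.

A formal Frobenius structure on $\mathbf H$ consists of a constant even nondegenerate symmetric pairing $g$ and an even $\mathcal O$-bilinear product $\circ$ on vector fields, such that:

1. the product is commutative and associative;
2. $g(X\circ Y,Z)$ is symmetric in $X,Y,Z$;
3. $\partial_0$ is an identity;
4. $\nabla_W(X\circ Y)=\nabla_X(W\circ Y)$.

Condition 4 is potentiality. Given condition 2, it says that $g(X\circ Y,Z)=XYZ\,\Phi$ for some $\Phi\in\mathcal O$.

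## 2. Polyvector fields and the integral

Define $\Delta$ on $B$ by $(\Delta u)\vdash\Omega=\partial(u\vdash\Omega)$. We use four classical properties.

**(B1)** The operators $\bar\partial$ and $\Delta$ are odd, anticommute and have square zero. The operator $\bar\partial$ is a derivation, $\Delta1=0$, and
$$[u,v]=(-1)^{|u|}\big(\Delta(uv)-(\Delta u)v-(-1)^{|u|}u\,\Delta v\big) \tag{2.1}$$
is a derivation in $v$.

**(B2)** $\operatorname{Ker}\bar\partial\cap\operatorname{Im}\Delta=\operatorname{Ker}\Delta\cap\operatorname{Im}\bar\partial=\operatorname{Im}\Delta\bar\partial$.

**(B3)** The integral is even, and
$$\int(\bar\partial u)\,v=-(-1)^{|u|}\int u\,\bar\partial v,\qquad \int(\Delta u)\,v=(-1)^{|u|}\int u\,\Delta v .$$
In particular, $\operatorname{Im}\Delta$ is orthogonal to $\operatorname{Ker}\Delta$.

**(B4)** The space $H(B,\bar\partial)$ is nonzero and finite-dimensional, and $\int uv$ is a nondegenerate pairing on it.

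To check them, take local coordinates in which $\Omega=dx^1\wedge\dots\wedge dx^n$. Regard $\eta^i=d\bar x^i$ and $\theta_i=\partial/\partial x^i$ as odd variables. Then
$$\bar\partial=\sum_i\eta^i\frac{\partial}{\partial\bar x^i},\qquad \Delta=\sum_i\frac{\partial}{\partial x^i}\frac{\partial}{\partial\theta_i}.$$
This gives (B1). It also shows that (2.1) is the Schouten–Nijenhuis bracket, with the sign convention of [BK]. Up to a constant, $\int$ integrates the coefficient of the top monomial in $\eta,\theta$. A partition of unity and integration by parts then give (B3).

Property (B2) is the $\partial\bar\partial$-lemma, transported by $u\mapsto u\vdash\Omega$. That lemma says that on a compact Kähler manifold a closed $(p,q)$-form which is $\partial$-exact or $\bar\partial$-exact is $\partial\bar\partial$-exact ([DGMS], [GH]).

Property (B4) is Serre duality [GH]. For a holomorphic bundle $\mathcal E$, the spaces $H^q(M,\mathcal E)$ and $H^{n-q}(M,\mathcal E^*\otimes K_M)$ are finite-dimensional and dual under integration. Take $\mathcal E=\Lambda^pT_M$ and trivialize $K_M$ by $\Omega$.

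*Remark.* Except in §8, the arguments below apply to any unital supercommutative algebra satisfying (B1)–(B4). In the $\mathbb Z$-graded case all choices are made homogeneous.

## 3. Duality

**Lemma 3.1.** *Every class in $H(B,\bar\partial)$ has a $\Delta$-closed representative.*

*Proof.* If $\bar\partial v=0$, then $\Delta v$ is $\bar\partial$-closed. By (B2), $\Delta v=\Delta\bar\partial w$ for some $w$. Take $v-\bar\partial w$. ∎

*Notation.* Fix homogeneous elements $h_a\in\operatorname{Ker}\bar\partial\cap\operatorname{Ker}\Delta$ which represent a basis of $H(B,\bar\partial)$, with $h_0=1$. The matrix $\int h_ah_b$ is invertible by (B4). The dual coordinates $t^a$ on $\mathbf H$ have degree $2-|h_a|$. For a complex number $z\ne0$ put
$$D_z=\Delta+z\bar\partial,\qquad V_z=H(B,D_z).$$
Contraction with $\Omega$ identifies $V_1$ with the de Rham cohomology of $M$. Outside the Appendix only $z=\pm1$ is needed.

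**Lemma 3.2.** *The classes of the $h_a$ form a basis of $V_z$, and $\langle u,v\rangle=\int uv$ is a perfect pairing between $V_z$ and $V_{-z}$.*

*Proof.* The pairing is well defined, since $\int(D_zu)v=(-1)^{|u|}\int u\,D_{-z}v$. As $\int h_ah_b$ is invertible, it is enough to show that the $h_a$ span $V_z$.

Let $D_zv=0$. Then $\Delta v=-z\bar\partial v$ is $\bar\partial$-closed, so (B2) gives $\Delta v=z\Delta\bar\partial w=\Delta D_zw$ for some $w$. The element $v-D_zw$ is killed by $\Delta$ and $D_z$, hence by $\bar\partial$. It is therefore a combination of the $h_a$ plus an element of $\operatorname{Ker}\Delta\cap\operatorname{Im}\bar\partial=\operatorname{Im}\Delta\bar\partial$. This last element is $D_z$-exact because $\Delta\bar\partial=D_z\bar\partial$. ∎

## 4. Flat coordinates

Put $\ell=\sum_at^ah_a$.

**Lemma 4.1.** *The Maurer–Cartan equation has a solution $\gamma=\ell+\Delta\alpha$, where $\alpha\in B\,\widehat\otimes\,\mathfrak m^2$ is odd and does not involve $t^0$. Every such solution satisfies $D_ze^{z\gamma}=0$.*

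*Proof.* For any $\gamma$ of this form we have $\Delta\gamma=0$, and so
$$F:=\bar\partial\gamma+\tfrac12[\gamma,\gamma]=\Delta\big(\tfrac12\gamma^2-\bar\partial\alpha\big). \tag{4.1}$$
Since $[1,\cdot\,]=0$, the series $F$ does not involve $t^0$. By (B1) and induction, $\Delta(\gamma^j)=\binom j2\gamma^{j-2}[\gamma,\gamma]$. Hence
$$D_ze^{z\gamma}=z^2F\,e^{z\gamma}. \tag{4.2}$$

It remains to achieve $F=0$. For $\alpha=0$ we have $F\equiv0 \bmod\mathfrak m^2$. Suppose that $F\equiv0\bmod\mathfrak m^k$, and let $F_k$ be its part of order $k$ in $t$. By (4.2), $D_1(Fe^\gamma)=0$, so $D_1F_k=0$. As $F_k$ is $\Delta$-exact, it is also $\bar\partial$-closed.

By (B2), $F_k=\Delta\bar\partial\beta$ with $\beta$ of order $k$ and free of $t^0$. Replacing $\alpha$ by $\alpha+\beta$ in (4.1) gives $F\equiv0\bmod\mathfrak m^{k+1}$. These corrections converge $\mathfrak m$-adically. ∎

We fix such a solution $\gamma$.

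## 5. Metric and product

Orthogonality of $\operatorname{Im}\Delta$ and $\operatorname{Ker}\Delta$ gives
$$\int X\gamma\;Z\gamma=\int X\ell\;Z\ell,\qquad\int (XY\gamma)\;Z\gamma=0. \tag{5.1}$$
By the first equality, the pairing $g$ in (0.1) is constant and nondegenerate. We may therefore *define* $\circ$ by the second formula in (0.1).

**Claim 5.1.** *The product $\circ$ is commutative and satisfies conditions 2 and 3 of §1.*

*Proof.* The integrand in (0.1) is symmetric, and $\partial_0\gamma=1$. ∎

## 6. Periods and flat connections

By Lemma 4.1 we have classes
$$\Pi_z=\big[z^{-1}(e^{z\gamma}-1)\big]\in V_z\otimes\mathcal O .$$
At $t=0$ the derivative $\partial_a\Pi_z$ equals $[h_a]$. By Lemma 3.2, the $\partial_a\Pi_z$ form an $\mathcal O$-basis of $V_z\otimes\mathcal O$.

**Proposition 6.1.** *For every $z\neq0$,*
$$XY\,\Pi_z=z\,(X\circ Y)\,\Pi_z. \tag{6.1}$$

*Proof.* The classes $X\Pi_z$ and $XY\Pi_z$ are represented by
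$$X\gamma\;e^{z\gamma}\qquad\text{and}\qquad(XY\gamma+z\,X\gamma\,Y\gamma)\,e^{z\gamma}.$$
Pair them with $Z\Pi_{-z}=[Z\gamma\;e^{-z\gamma}]$. The exponentials cancel, and (5.1) leaves
$$\langle X\Pi_z,\,Z\Pi_{-z}\rangle=g(X,Z), \tag{6.2}$$
$$\langle XY\Pi_z,\,Z\Pi_{-z}\rangle=z\,g(X\circ Y,Z). \tag{6.3}$$
Formula (6.2) is $\mathcal O$-linear in $X$, so it holds with $X\circ Y$ in place of $X$. Thus the two sides of (6.1) have the same pairing with every $Z\Pi_{-z}$. These classes span $V_{-z}\otimes\mathcal O$, and the pairing is perfect. ∎

**Corollary 6.2.** *The product $\circ$ is associative and satisfies condition 4.*

*Proof.* Apply $W$ to (6.1), and use (6.1) again:
$$WXY\,\Pi_z=z\big(\nabla_W(X\circ Y)+z\,W\circ(X\circ Y)\big)\Pi_z .$$
The left side is symmetric in $W$ and $X$, and the $\partial_a\Pi_z$ are independent. Taking $z=\pm1$, we see that both fields
$$\nabla_W(X\circ Y)\pm W\circ(X\circ Y)$$
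are symmetric in $W$ and $X$. Their sum gives condition 4. Their difference gives $W\circ(X\circ Y)=X\circ(W\circ Y)$, which for a commutative product is associativity. ∎

This proves part (a) of the theorem. Part (b) is the case $z=1$, since $\Pi_1$ corresponds to the de Rham class of $\Omega(t)-\Omega$. In other words, the periods are flat coordinates for the connection $\nabla_X+X\circ{}$.

## 7. The moduli space and its tangent sheaf

We now identify the Frobenius manifold just constructed with $\mathcal M_{\mathbf t}$. For an abstract algebra $B$, the bracket (2.1) makes $\mathbf t=B[1]$ a differential graded Lie algebra [M, §5].

Let $R$ be a graded local Artin algebra with residue field $\mathbb C$ and maximal ideal $\mathfrak n$. A Maurer–Cartan solution $\xi\in(\mathbf t\otimes\mathfrak n)^1$ defines a square-zero derivation $\bar\partial_\xi=\bar\partial+[\xi,\cdot\,]$ of $B\otimes R$. An element $\lambda\in(\mathbf t\otimes\mathfrak n)^0$ acts on solutions by the time-one flow of $\dot\xi=\bar\partial_\xi\lambda$, that is, by
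$$\lambda*\xi=\xi+\frac{e^L-1}{L}\,\bar\partial_\xi\lambda,\qquad L=-[\lambda,\cdot\,]. \tag{7.1}$$

By definition, $\mathcal M_{\mathbf t}(R)$ is the set of orbits of this gauge action. The tangent module at $\xi$ is, up to the shift by $2$, the cohomology $T_\xi=H(B\otimes R,\bar\partial_\xi)$. The wedge product makes it an algebra.

For a local homomorphism $s:\mathcal O\to R$, $t^a\mapsto s^a$, write $\gamma(s)$ and $\gamma_a(s)$ for the images of $\gamma$ and $\partial_a\gamma$.

**Proposition 7.1.** *Let $\xi=\gamma(s)$. The pairing $\int uv$ descends to $T_\xi$, and the classes of the $\gamma_a(s)$ form an $R$-basis of $T_\xi$. In this basis the pairing is $g$ and the product is $\circ$, evaluated at $s$.*

*Proof.* Since $\Delta\xi=0$, we have $\bar\partial_\xi v=\bar\partial v+\Delta(\xi v)-\xi\Delta v$. Each term has integral zero by (B3). As $\bar\partial_\xi$ is a derivation, the pairing descends.

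Differentiating the Maurer–Cartan equation shows that the $\gamma_a(s)$ are closed. Their classes are independent because $g$ is nondegenerate.

Let $v\in B\otimes\mathfrak n^k$ be closed, where $k\ge0$. Modulo $\mathfrak n^{k+1}$ it is $\bar\partial$-closed, so $v\equiv\sum c^ah_a+\bar\partial w$ with $c^a\in\mathfrak n^k$ and $w\in B\otimes\mathfrak n^k$. Subtracting $\sum c^a\gamma_a(s)+\bar\partial_\xi w$ moves $v$ into $B\otimes\mathfrak n^{k+1}$. By induction the $\gamma_a(s)$ span $T_\xi$.

The wedge product of two basis classes is determined by its pairings with the basis. By (0.1) it agrees with $\circ$. ∎

The same proof works for $R=\mathcal O$, where the induction converges $\mathfrak m$-adically.

**Proposition 7.2.** *The map $s\mapsto\gamma(s)$ is a bijection from the set of local homomorphisms $\mathcal O\to R$ onto $\mathcal M_{\mathbf t}(R)$.*

*Proof.* All congruences below are modulo $\mathfrak n^{k+1}$. Both inductions start at $k=1$.

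Suppose that a solution $\xi$ agrees with some $\gamma(s)$ modulo $\mathfrak n^k$. Subtracting the two Maurer–Cartan equations gives $\bar\partial(\xi-\gamma(s))\equiv0$. So $\xi-\gamma(s)\equiv\sum c^ah_a-\bar\partial\lambda$ with $c^a\in\mathfrak n^k$ and $\lambda\in B\otimes\mathfrak n^k$. Then
$$\lambda*\xi\equiv\xi+\bar\partial\lambda\equiv\gamma(s+c).$$
Induction on $k$ proves surjectivity.

Now suppose that $\gamma(s')=\lambda*\gamma(s)$, and that $c^a=s'^a-s^a$ lies in $\mathfrak n^k$ for all $a$. Then $\gamma(s')-\gamma(s)\equiv\sum c^ah_a$. The operator $(e^L-1)/L$ and its inverse are $R$-linear and reduce to the identity modulo $\mathfrak n$. So (7.1) gives
$$\bar\partial_{\gamma(s)}\lambda\equiv\sum c^ah_a\equiv\sum c^a\gamma_a(s).$$
Proposition 7.1, applied over $R/\mathfrak n^{k+1}$, gives $c^a\equiv0$. By induction $s'=s$. ∎

**Proposition 7.3.** *This bijection, the class $\Pi_1$ and the tensors $g,\circ$ do not depend on the choices in Lemmas 3.1 and 4.1.*

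*Proof.* A change of basis of $H(B,\bar\partial)$ is only a linear change of the coordinates $t^a$. So let $\gamma'$ be a solution built from representatives of the same classes. By (B2), $\gamma'\in\gamma+\operatorname{Im}\Delta$.

Let $\xi$ be any solution in this coset which agrees with $\gamma$ modulo $\mathfrak m^k$, where $k\ge1$. The part of order $k$ of $\gamma-\xi$ is $\bar\partial$-closed and $\Delta$-exact. By (B2) it equals $\bar\partial\lambda$ for some $\lambda\in\operatorname{Im}\Delta$ of order $k$. Then $\lambda*\xi$ agrees with $\gamma$ modulo $\mathfrak m^{k+1}$.

By (2.1), the bracket of two $\Delta$-closed elements is $\Delta$-exact. So (7.1) shows that the path $\xi_\tau=(\tau\lambda)*\xi$ stays in the coset. Along it $D_1e^{\xi_\tau}=0$, as in (4.2), and therefore
$$\frac{d}{d\tau}e^{\xi_\tau}=e^{\xi_\tau}\big(\bar\partial\lambda+[\xi_\tau,\lambda]\big)=D_1\big(e^{\xi_\tau}\lambda\big).$$
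Hence the class of $e^{\xi_\tau}$ is constant.

Starting from $\xi=\gamma'$, we find that modulo every power of $\mathfrak m$ the solutions $\gamma'$ and $\gamma$ are gauge equivalent and have the same $\Pi_1$. The product is determined by $\Pi_1$ through (6.1). The metric is the pairing of (B4). ∎

This proves part (c).

*Remark.* The formality of $\mathbf t$ was not used. For completeness we recall the argument of [DGMS] and [BK]. The inclusion $\operatorname{Ker}\Delta\to B$ is a quasi-isomorphism by Lemma 3.1 and (B2). The Lie ideal $\operatorname{Im}\Delta\subset\operatorname{Ker}\Delta$ is $\bar\partial$-acyclic by (B2). The quotient has zero bracket by (2.1), and zero differential by (B2).

## 8. Scaling

Put $E=\sum_a\big(1-\tfrac12|h_a|\big)t^a\partial_a$. Its Lie derivative multiplies a homogeneous tensor by half of its degree.

**Proposition 8.1.** $\operatorname{Lie}_E\,g=(2-n)g$ *and* $\operatorname{Lie}_E(\circ)=\circ$.

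*Proof.* The series $\gamma$ has total degree $2$ in $B\,\widehat\otimes\,\mathcal O$, and $\int$ has degree $-2n$. So the two integrals in (0.1) are tensors of degrees $4-2n$ and $6-2n$. Hence $\circ$ has degree $2$. ∎

This proves part (d) and completes the proof of the theorem. The spectrum is read off from $[\partial_a,E]=(1-\frac12|h_a|)\partial_a$. The value $1-k/2$ occurs with multiplicity $\sum_{p+q=k}\dim H^q(M,\Lambda^pT_M)$.

## Appendix

The explicit potential of [BK], which extends the Kodaira–Spencer action of [BCOV], also follows from (6.1). It needs to be differentiated only once.

**Proposition.** *Put $\Phi=\int\big(\tfrac16\gamma^3-\tfrac12\,\bar\partial\alpha\,\Delta\alpha\big)$. Then $XYZ\,\Phi=g(X\circ Y,Z)$.*

*Proof.* For odd $u,v$, property (B3) gives
$$\int\bar\partial u\,\Delta v=\int u\,\bar\partial\Delta v=-\int u\,\Delta\bar\partial v=\int\Delta u\,\bar\partial v .$$
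Therefore
$$Z\Phi=\int\tfrac12\gamma^2\,Z\ell+\int\big(\tfrac12\gamma^2-\bar\partial\alpha\big)\,\Delta Z\alpha=\int\tfrac12\gamma^2\,Z\ell ,$$
because $\frac12\gamma^2-\bar\partial\alpha$ is $\Delta$-closed by (4.1).

Now pair (6.1) with the constant class $[Z\ell]\in V_{-z}$. The coefficient of each monomial in $t$ is a polynomial in $z$, so we may compare the terms linear in $z$. This gives
$$XY\int\tfrac12\gamma^2\,Z\ell=(X\circ Y)\int\gamma\;Z\ell=g(X\circ Y,Z).\qquad∎$$
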